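\documentclass[prl,showpacs,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{A sharp selection rule for vortex-antivortex waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many phase singularities can be released by a vortex of charge $\ell=m+k_0n$, $-n/2<m\le n/2$, that enters a smooth medium with $C_n$ symmetry. Charge conservation leaves the number $k_v$ of vortex-antivortex waves undetermined. It is proved that at short distances $2k_v\le k_0(\ell+m-1)$ for odd $n$ and $2k_v\le k_0(\ell+m-2)$ for even $n$, for every potential and every smooth local nonlinearity. The bound is attained for all $\ell$ and $n$. For $n\ge3$ every smaller value also occurs. The patterns are built from a three-term recurrence and are produced by arbitrarily weak, real, static potentials. A single medium can display all of them.
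\end{abstract}
\pacs{02.40.Xx,42.65.Sf,03.75.Lm,42.50.Tx}
\maketitle

Phase singularities organize wave fields in optics, superfluids and Bose-Einstein condensates~\cite{Nye}. They carry an integer charge, they appear and disappear in pairs, and those of high charge break up when they are perturbed. As for an unstable particle, the first question about such a decay is which final states are allowed.

Symmetry gives part of the answer. A vortex of charge $\ell$ that passes from an $O(2)$ medium into a $C_n$ one keeps its angular pseudomomentum $m\equiv\ell \pmod n$~\cite{Fer05,GM09}. Zacar\'es {\it et al.}~\cite{Zac} described the products as an axial singularity of charge $m$ surrounded by {\it waves}, that is, rings of $n$ equivalent singularities. If $\ell=m+k_0n$, there are $k_0+k_v$ waves of vortices and $k_v$ waves of antivortices. They found $k_v=1$ numerically for $\ell=5$, $n=4$, and suggested that a suitable potential could generate any configuration. Trajectories were later calculated for weak impulses and thin diffractive elements~\cite{Com,FerDG}, and the off-axis singularities were observed~\cite{Nov}. To our knowledge, the possible values of $k_v$ have not been determined.

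A related problem is classical in algebra. By B\'ezout's theorem, a polynomial $w^\ell+(\text{terms of lower degree in }w,\bar w)$ has at most $\ell^2$ zeros, and this number is attained~\cite{Wil,SZ}. Bounds involving the separate degrees in $w$ and $\bar w$ were obtained recently~\cite{LRZ}. These results neither give the maximum under a rotational symmetry nor say which fields a medium can produce.

In this letter we find the exact range of $k_v$. We first bound the number of waves, then construct polynomial fields with each allowed number, and finally show that the nonlinear evolution produces those fields.

We write $w=x+iy$ and consider, for $z>0$,
\begin{equation}
\label{nls}
i\partial_z\phi=[-\nabla^2+V(w)+F(|\phi|^2)]\phi ,
\end{equation}
with the incident vortex $\phi_{\rm in}=w^\ell f(|w|^2)$ at $z=0$. Here $\ell\ge1$ (negative charges follow by reflection), $f$ is smooth, $f(0)=1$, and $\phi_{\rm in}$ is a Schwartz function. The nonlinearity $F$ is real and smooth, for instance of Kerr type. The potential $V$ is real, $C_n$ invariant and smooth, with all derivatives bounded.

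We use the standard local theory of Eq.~(\ref{nls}) in the algebras $H^k$, $k\ge2$~\cite{Caz}. There is a unique smooth solution on an interval that is common to all $V$ in a bounded set of $C^2$. In each $H^k$ it is continuous in $z$ and locally Lipschitz in $V\in C^k$. By uniqueness it is {\it equivariant}, $\phi(e^{2\pi i/n}w,z)=e^{2\pi i\ell/n}\phi(w,z)$. Its Taylor series at the axis therefore contains only monomials $w^\alpha\bar w^{\alpha'}$ with $\alpha-\alpha'\equiv\ell\pmod n$.

Let
\begin{equation}
\ell=m+k_0n,\qquad -n/2<m\le n/2,
\end{equation}
and put $\epsilon_n=1$ for even $n$ and $\epsilon_n=0$ for odd $n$. We count singularities in a fixed disc $\Omega=\{|w|\le r_0\}$ on which $f(|w|^2)\ne0$. A wave is a $C_n$ orbit of off-axis zeros.

The lowest monomial allowed by symmetry is $e_m=w^m$ for $m\ge0$ and $e_m=\bar w^{|m|}$ for $m<0$. If $2m=n$, it is accompanied by $\bar w^m$. We call a pattern {\it regular} if its off-axis zeros have nonzero Jacobian and the coefficient of $e_m$ is nonzero. If $2m=n$, this coefficient must also exceed that of $\bar w^m$ in modulus. The axis then has charge $m$ and all other zeros have charge $\pm1$. A regular pattern persists under equivariant perturbations that are small in $C^{\ell+1}$. Since the winding on $\partial\Omega$ is $\ell$ for small $z$, it has $N=k_0+2k_v$ waves.

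The selection rule consists of three statements.

(A) {\it For every $V$ and all sufficiently small $z$, the number of waves in $\Omega$, degenerate or not, is at most}
\begin{equation}
\label{Nmax}
N_{\max}=k_0(\ell+m-\epsilon_n).
\end{equation}
{\it In particular, every regular pattern obeys}
\begin{equation}
\label{rule}
0\le k_v\le k_{\max}=\tfrac12k_0(\ell+m-1-\epsilon_n).
\end{equation}

(B) {\it Let $n\ge3$, let $k_v$ satisfy Eq.~(\ref{rule}), and let $V_0$ be any radial potential of the above class. For every sufficiently small $Z>0$ there is a potential $V$ that produces a regular pattern with this $k_v$ at $z=Z$. The difference $V-V_0$ has compact support and is $O(Z^\infty)$, i.e., smaller than any power of $Z$, in every $C^k$ norm.}

(C) {\it For $n\ge3$ there is a single potential, as close to $V_0$ as desired, for which every $k_v$ in Eq.~(\ref{rule}) occurs along a sequence of distances tending to zero.}

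For $n=1,2$ we prove (B) and (C) with $k_v=k_{\max}$.

Let us begin with (A). The idea is to treat $w$ and $\bar w$ as independent variables, as in Ref.~\cite{Wil}, and to count the complex solutions that symmetry keeps away from the physical plane.

The function $u=\phi/f(|w|^2)$ tends to $w^\ell$ in every $C^k(\Omega)$ as $z\to0$. For small $z$ its zeros thus lie in the square $|x|,|y|\le r_0/2$. Suppose that $N=N_{\max}+1$ waves are present at arbitrarily small $z$. Interpolate $u-w^\ell$ on the product grid formed by the coordinates of these $nN$ zeros. The coefficients in Newton's formula are divided differences. They are bounded by $\|u-w^\ell\|_{C^{2nN}}$, however close the nodes are. Projecting the interpolant on the equivariant monomials is an average over rotations, so it preserves the values at the $nN$ zeros.

We obtain an equivariant polynomial $H(w,\bar w)$, of bounded degree and arbitrarily close to $w^\ell$, that vanishes on the $N$ waves. Let $r_1,\dots,r_N$ be their radii. Adding a small multiple of $e_m\prod_i(|w|^2-r_i^2)$, we may assume that the part of $H$ of degree $|m|$ has no zeros with $w\neq0$.

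Define $H^*(w,\omega)=\overline{H(\bar\omega,\bar w)}$ and consider
\begin{equation}
\label{sys}
H(w,\omega)=H^*(w,\omega)=0,\qquad |w|,|\omega|<r_0 .
\end{equation}
This is a small perturbation of $w^\ell=\omega^\ell=0$. By Rouch\'e's theorem for holomorphic maps~\cite{AY} it has exactly $\ell^2$ solutions, counted with multiplicity. The physical zeros are the solutions on the plane $\omega=\bar w$. Both polynomials vanish to order $|m|$ at the origin, which therefore has multiplicity at least $m^2$. Hence
\[
nN\le\ell^2-m^2=nk_0(\ell+m),
\]
which is the required contradiction for odd $n$.

For even $n$ there is a second real plane to consider, $\omega=-\bar w$. Every monomial of $H$ has degree congruent to $\ell$ modulo 2, so $H^*=(-1)^\ell\overline H$ on that plane. All zeros of $w\mapsto H(w,-\bar w)$ thus solve Eq.~(\ref{sys}). This map has winding $\ell$ on $\partial\Omega$. Its index at the origin is $m$, or possibly $-m$ if $2m=n$. Its other zeros therefore have total index at least $\ell-m$.

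The modulus of the index of a zero cannot exceed its complex multiplicity (see also Ref.~\cite{EL}). Indeed, a small regular value $c$ has at least that many preimages near the zero, and each of them solves $(H,H^*)=(c,(-1)^\ell\bar c)$. Since the two planes meet only at the origin,
\[
nN\le\ell^2-m^2-(\ell-m)=nk_0(\ell+m-1).
\]
This completes the proof of (A).

As an example, take $\ell=5$ and $n=4$, for which $N_{\max}=5$. Consider
\begin{equation}
\label{ex}
P=w^5+\bar w^3-6(s-1)w,\qquad s=|w|^2 .
\end{equation}
The imaginary part of $P/w$ is $(1-1/s)\,{\rm Im}\,w^4$. On the circle $s=1$ there are two waves, $w^4=\pm i$. On the rays $w^4=s^2$ the equation is $(s-2)(s-3)=0$. On the rays $w^4=-s^2$ it is $s^2+7s-6=0$, with one positive root. The bound is reached, with $21$ singularities in all.

We now generalize this example. Our aim is a regular equivariant polynomial
\begin{equation}
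\label{P}
P=w^\ell+Q(w,\bar w),\qquad \deg Q<\ell,
\end{equation}
for each $k_v$ in Eq.~(\ref{rule}). Let $n\ge3$ and write
\[
\ell=p+Kn,\quad 1\le p\le n,\quad d=2p-n,\quad h=\lfloor\tfrac{n-1}{2}\rfloor .
\]
If $d\le0$, then $m=p$ and $k_0=K$, and we set $h_0=0$. If $d>0$, then $m=p-n$ and $k_0=K+1$, and we set $h_0=\lfloor(d-1)/2\rfloor$. We call {\it mirrors} the rays $w=\rho e^{i\theta}$ with $e^{in\theta}=\eta=\pm1$. The $n$ rays with a given $\eta$ form one orbit.

The starting field is
\begin{equation}
\label{seed}
G_0=w^p-b(s)\,\bar w^{\,n-p}.
\end{equation}
For $d\le0$ we take $b=0$. For $d>0$ we take $b=\beta_0\prod_{i=1}^j(s-s_i)$, with $0\le j\le h_0$, distinct $s_i>0$ and large $\beta_0$. Polynomials of a similar type are used in Ref.~\cite{LRZ}.

Since ${\rm Im}(G_0w^{n-p})={\rm Im}\,w^n$, all off-axis zeros of $G_0$ lie on the mirrors. For $d>0$ they are the positive roots of $\rho^d=\eta b(\rho^2)$. For each $\eta$ this equation has $2j$ simple roots near $\pm\sqrt{s_i}$, and its remaining roots satisfy $\rho^{d-2j}\approx\eta\beta_0$. There are thus exactly $2j+1$ waves. They are nondegenerate, because the roots are simple and ${\rm Im}\,w^n$ has nonzero angular derivative on a mirror. So $G_0$ is regular, with $k_v=j$.

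Multiply $G_0$ by $K$ fields of the form (\ref{seed}) with $p=n$, rescaled so that different factors vanish on different circles. The product has the form (\ref{P}) and is regular. Its $k_v$ is the sum of the $j$'s. This gives every value
\begin{equation}
\label{low}
0\le k_v\le h_0+hK .
\end{equation}
For $K=0$ this is already the whole range (\ref{rule}).

For $K\ge1$ the higher values require waves off the mirrors. Fix $G_0$ with $j=h_0$. Let $B(s)=\prod_{i=1}^h(s-\sigma_i)$ with $1=\sigma_1<\dots<\sigma_h$, and rescale $G_0$ so that it has no zeros on the circles $s=\sigma_i$. Choose distinct $c_0,\dots,c_{K-1}\in(-1,1)$ and put
\[
\xi=w^n+\bar w^n,\qquad X=\xi-\beta B(s),
\]
where $\beta$ is a large parameter. Starting from $G_{-1}=\bar w^{\,n-p}$, define
\begin{equation}
\label{rec}
G_{k+1}=(X-c_k)G_k-a_k(s)G_{k-1},\quad 0\le k<K .
\end{equation}
The $a_k$ are monic polynomials, of degree $p$ for $k=0$ and of degree $n$ for $k\ge1$. Their roots are placed at
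\begin{equation}
\label{roots}
s=1+\frac{\tau}{\beta B'(1)},
\end{equation}
with a different fixed real number $\tau$ for each root of each $a_k$.

Each $G_k$ is equivariant. Since $2h<n$, induction shows that its part of highest degree is $w^{p+kn}$. Thus $P=G_K$ has the form (\ref{P}). As $\beta\to\infty$,
\begin{equation}
\label{lim}
\beta^{-K}G_K\to(-B)^KG_0
\end{equation}
coefficientwise, so the condition for regularity at the axis holds for large $\beta$.

We first locate the zeros off the mirrors. Define $D_{K+1}=0$, $D_K=1$ and $D_j=(X-c_j)D_{j+1}-a_{j+1}D_{j+2}$. Downward induction gives $G_K=D_jG_j-a_jD_{j+1}G_{j-1}$, and in particular
\begin{equation}
\label{dec}
G_K=D_0G_0-a_0D_1G_{-1}.
\end{equation}
The $D_j$ are real and ${\rm Im}(G_0\overline{G_{-1}})={\rm Im}\,w^n$. Off the mirrors, $G_K$ therefore vanishes exactly when the vector $(D_0,a_0D_1)$ does. These vectors satisfy
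\begin{equation}
\label{mat}
\begin{pmatrix}D_j\\a_jD_{j+1}\end{pmatrix}
=\begin{pmatrix}X-c_j&-1\\a_j&0\end{pmatrix}
\begin{pmatrix}D_{j+1}\\a_{j+1}D_{j+2}\end{pmatrix},
\end{equation}
where the matrix has determinant $a_j$ and the last vector is $(1,0)$.

At most one $a_j$ vanishes at a given $s$. Consequently $(D_0,a_0D_1)=0$ if and only if $a_j=D_j=0$ for some $j$. At such a point $D_{j+1}\ne0$, since otherwise the vector on the right of Eq.~(\ref{mat}) would vanish. The Jacobian of $(D_0,a_0D_1)$ in the variables $(X,s)$ is then a nonzero multiple of $a_j'\,\partial_XD_j$.

At a root (\ref{roots}) of $a_j$, all the $a_k$ tend to zero as $\beta\to\infty$. Hence $D_j\to\prod_{k=j}^{K-1}(X-c_k)$, and $D_j$ has $K-j$ simple real roots. Since $\beta B(s)\to\tau$, they are located at $\xi\to c_k+\tau$.

A point $(s,\xi)$ corresponds to two waves off the mirrors if $|\xi|<2s^{n/2}$, and to none if $|\xi|>2s^{n/2}$. In the first region $(s,\xi)$ are local coordinates, so the waves are nondegenerate. For $\tau$ near $0$ all the numbers $c_k+\tau$ lie in $(-2,2)$. As $\tau$ increases, they leave this interval one at a time. We choose each $\tau$ so that a prescribed number of them lies inside and none lies at an endpoint. The number of waves off the mirrors is then $2M'$, where $M'$ is any prescribed integer with
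\begin{equation}
\label{M}
0\le M'\le M=pK+\tfrac12nK(K-1).
\end{equation}

We next count the zeros on the mirrors. There $G_k=e^{ip\theta}g_k(\rho)$, where the $g_k$ are real polynomials. They obey Eq.~(\ref{rec}) with $\xi=2\eta\rho^n$ and $g_{-1}=\eta\rho^{n-p}$. We account for all $\ell$ complex roots of $g_K$.

By Eq.~(\ref{lim}) and Hurwitz's theorem, $2hK+p$ roots tend to those of $B(\rho^2)^Kg_0(\rho)$. The root $\rho=0$ has multiplicity $|m|$ both before and after the limit. Each positive root of $g_0$ is simple and gives one simple positive root of $g_K$. These contribute $N_0$ waves, with $N_0=2h_0+1$ if $d>0$ and $N_0=0$ otherwise.

Near $\rho_i=\sqrt{\sigma_i}$ we put $\rho=\rho_i+t/\beta$. In the limit $X$ is a nonconstant real affine function of $t$, and
\[
g_K\to g_0(\rho_i)\det(X-J_i).
\]
Here $J_i$ is a real symmetric tridiagonal matrix of order $K$, whose off-diagonal entries equal $(\sigma_i-1)^{n/2}$. Its diagonal is $(c_0',c_1,\dots,c_{K-1})$, with $c_0'=c_0+(\sigma_i-1)^pg_{-1}(\rho_i)/g_0(\rho_i)$. Its eigenvalues are real and simple: for $i>1$ the off-diagonal entries are nonzero, and for $i=1$ the matrix is diagonal with distinct entries. The $K$ roots near each $\rho_i$ are thus real and simple for both signs of $\eta$. They contribute $2hK$ waves.

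The remaining $(n-2h)K$ roots tend to infinity. Put $\rho=\beta^{1/(n-2h)}t$ and $Y=t^{2h-n}$. Equation~(\ref{rec}) gives
\[
\rho^{-\ell}g_K\to\det(2\eta-Y-T),
\]
where $T$ is tridiagonal, with unit off-diagonal entries and diagonal $(\eta,0,\dots,0)$. Its eigenvalues are simple and lie in $[-2,2]$, and the determinant equals $\eta^K$ at $Y=0$. Its $K$ roots $Y$ are therefore simple and have the sign of $\eta$. They account for all the remaining roots of $g_K$. Of these, $K$ are positive for $\eta=1$ and none for $\eta=-1$.

The zeros on the mirrors are also nondegenerate. At any of them $D_0\ne0$, since otherwise Eq.~(\ref{dec}) would give $D_0=a_0D_1=0$ with $|\xi|=2s^{n/2}$, which our choice of the $\tau$'s excludes. Hence ${\rm Im}(G_Kw^{n-p})=D_0\,{\rm Im}\,w^n$ has nonzero angular derivative and zero radial derivative. The real part has nonzero radial derivative because the root is simple.

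For large $\beta$, $G_K$ is therefore regular and has exactly $N_0+(2h+1)K+2M'$ waves. This means that
\begin{equation}
\label{high}
k_v=h_0+hK+M' .
\end{equation}
Now $2(hK+M)=K(Kn+2p-1-\epsilon_n)$, and $2h_0=d-1-\epsilon_n$ when $d>0$. For either sign of $d$ it follows that $h_0+hK+M=k_{\max}$. Equations~(\ref{low}) and (\ref{high}) cover the whole range (\ref{rule}).

For $n=1,2$ it suffices to use the familiar device of displacing the nodal lines. The real and imaginary parts of $w^\ell$ are products of $\ell$ linear forms each, and their nodal lines alternate. For $n=1$, subtracting generic constants from the forms gives $\ell^2=N_{\max}$ transversal crossings.

For $n=2$, label the lines $0,\dots,2\ell-1$ in angular order. For $0\le a<k_0$, let $q_a$ be the product of the forms $4a$ and $4a+2$, and $q_a'$ that of $4a+1$ and $4a+3$. Choose each to be negative in the double sector containing the intermediate line. Replace these factors by $q_a-t_a$ and $q_a'-t_a'$, with generic $t_a,t_a'>0$. Two hyperbolas $q_a=t_a$ and $q_b'=t_b'$ meet along those null directions of $t_b'q_a-t_aq_b'$ where $q_a,q_b'>0$. Comparing signs on the edges of the sectors shows that there are two such simple directions for $a\ne b$ and one for $a=b$. This gives $k_0(2k_0-1)$ waves, which is $N_{\max}$ for even $\ell$.

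For odd $\ell$, each of the two unpaired lines meets the $k_0$ hyperbolas of the other family. The total is $k_0(2k_0+1)=N_{\max}$. These two lines cross at the origin with charge $+1$, because all the $q_a,q_a'$ are positive in the sector between them, across which $w^\ell$ turns counterclockwise.

It remains to produce these polynomials with a medium. This is not automatic, because $V$ is real, does not depend on $z$, and multiplies a field that vanishes to order $\ell$ on the axis. Let $\mathcal T$ denote the Taylor polynomial of degree $\ell-1$ at the origin. Let $\mathcal E$ be the real vector space of equivariant polynomials of degree less than $\ell$. We show that the potential controls $\mathcal T\phi\in\mathcal E$ completely.

Consider first the linear problem
\begin{equation}
\label{lin}
(i\partial_t+\nabla^2)\psi=W(\zeta)\,\zeta^\ell,\qquad\psi(\zeta,0)=0,
\end{equation}
where $W$ is smooth and has compact support in $\zeta\ne0$. Its solution at $t=1$ is $\mathcal K*(W\zeta^\ell)$, with $\hat{\mathcal K}(\kappa)=(e^{-i|\kappa|^2}-1)/|\kappa|^2$.

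If complex $W$ are allowed, $\mathcal T\psi(\cdot,1)$ ranges over all polynomials of degree less than $\ell$. Otherwise some nonzero constant-coefficient operator $q(\partial)$ would annihilate $\mathcal K$ away from the origin. Then $q(\partial)\mathcal K$ would be supported at the origin, and $q(i\kappa)\hat{\mathcal K}$ would be a polynomial. This polynomial vanishes on infinitely many circles, so it is zero and $q=0$, a contradiction.

The harmonic $e^{i\mu\theta}$ of $W$ feeds only the monomials of angular momentum $\ell+\mu$. For a target in $\mathcal E$ we may therefore keep only the harmonics with $\mu\in n\mathbb Z$ and $-2\ell<\mu<0$. Call their sum $W_-$. The conjugate $\overline{W_-}$ feeds angular momenta greater than $\ell$ and does not contribute to $\mathcal T\psi$. Thus the real, $C_n$ invariant function $W_-+\overline{W_-}$ reaches the same target. We fix functions $W_i$ of this kind whose images form a basis of $\mathcal E$, and write $W_\lambda=\sum_i\lambda_iW_i$ with real $\lambda_i$.

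Now let $V_b$ be any admissible potential that equals $V_0$ near the axis, and let $\phi_b$ be its solution. Equation~(\ref{nls}) determines the Taylor series of $\phi_b$ at $w=z=0$ recursively. This series is the same as for $V_0$, so it contains only terms $w^\ell|w|^{2a}z^{a'}$. Hence, as $Z\to0$,
\[
\Phi(\zeta,t)=Z^{-\ell/2}\phi_b(\sqrt Z\zeta,Zt)\to\zeta^\ell
\]
with all $\zeta$ derivatives, uniformly for bounded $\zeta$ and $0\le t\le1$. For the same reason $\mathcal T\Phi(\cdot,1)=O(Z^\infty)$. Take
\begin{equation}
\label{pot}
V(w)=V_b(w)+Z^{-1}W_\lambda(w/\sqrt Z)
\end{equation}
and write $\phi=\phi_b+Z^{\ell/2}\psi(w/\sqrt Z,z/Z)$. Then $\psi(\zeta,0)=0$ and
\begin{equation}
\label{resc}
(i\partial_t+\nabla^2)\psi=W_\lambda(\Phi+\psi)+ZR(\psi).
\end{equation}
With $\mathcal N(\phi)=F(|\phi|^2)\phi$, the remainder is
\[
R(\psi)=V_b\psi+\int_0^1D\mathcal N(\phi_b+\vartheta Z^{\ell/2}\psi)\,\psi\,d\vartheta ,
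\]
where $V_b$ and $\phi_b$ are evaluated at the rescaled arguments.

The derivatives of $V_b$ and $\phi_b$ are bounded. So $R$ and its derivative in $\psi$ are bounded on bounded subsets of $H^{\ell+3}$, uniformly in $Z$. Apply Duhamel's formula and Gronwall's inequality to Eq.~(\ref{resc}) and to its $\lambda$ derivative. For small $Z$ and $|\lambda|\le1$ the solution exists up to $t=1$, and the map
\[
\Lambda_Z(\lambda)=\mathcal T(\Phi+\psi)(\cdot,1)\in\mathcal E
\]
converges in $C^1$ as $Z\to0$. The limit $\Lambda_0$ is obtained by replacing the right side of Eq.~(\ref{resc}) with $W_\lambda(\zeta^\ell+\psi)$. It satisfies $\Lambda_0(0)=0$. Its derivative at $0$ is given by Eq.~(\ref{lin}) and is invertible. The inverse function theorem therefore applies uniformly for small $Z$: every small $E\in\mathcal E$ equals $\Lambda_Z(\lambda)$ for some $\lambda$ with $|\lambda|\le C|E-\Lambda_Z(0)|$.

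Given a regular polynomial (\ref{P}), choose $E=\nu^\ell Q(\zeta/\nu)$ with $\nu=e^{-1/Z}$. Both $E$ and $\Lambda_Z(0)$ are $O(Z^\infty)$. So is $\lambda$, and so is $V-V_b$ in every $C^k$. It follows that $\phi(\cdot,Z)\to\phi_{\rm in}$ in every $C^k$. With $\delta=\nu\sqrt Z$, Taylor's formula gives
\begin{equation}
\label{tay}
\phi(w,Z)=\delta^\ell Q(w/\delta)+\phi_{\rm in}(w)+o(1)|w|^\ell
\end{equation}
uniformly in $\Omega$, and
\begin{equation}
\label{blow}
\delta^{-\ell}\phi(\delta w,Z)\to P(w)
\end{equation}
with all derivatives on compact sets.

Since $|\phi_{\rm in}|\ge c|w|^\ell$ in $\Omega$, Eq.~(\ref{tay}) excludes zeros in $L\delta\le|w|\le r_0$ for a large fixed $L$. By Eq.~(\ref{blow}), the pattern in $|w|\le L\delta$ is regular and has the same waves as $P$. Taking $V_b=V_0$ proves (B). The argument controls the shape of the cluster too: the zero set of any regular $P$ is reproduced, up to scale, with arbitrary accuracy.

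Statement (C) follows by iteration, as in Borel's lemma. List the allowed values of $k_v$ in a sequence in which each appears infinitely often. Suppose that $V_{j-1}$ has been built and equals $V_0$ near the axis. Apply Eq.~(\ref{pot}) with $V_b=V_{j-1}$ to produce the $j$th value at a distance $Z_j<2^{-j}$. The new potential $V_j$ again equals $V_0$ near the axis.

The $j$th pattern survives all changes of $V_j$ whose $C^{\ell+3}$ norm is below some $\gamma_j>0$. Fix any $\gamma_0\in(0,1)$ and take $Z_j$ so small that
\[
\|V_j-V_{j-1}\|_{C^{j+\ell+3}}\le2^{-j}\min_{i<j}\gamma_i .
\]
Then $V_j$ converges in every $C^k$ to an admissible potential within $\gamma_0$ of $V_0$ in $C^{\ell+3}$. This potential displays the $j$th pattern at $Z_j$ for every $j$, which proves (C). In particular, the bound (\ref{Nmax}) cannot be lowered by moving closer to the interface.

These results give a second selection rule, which limits pair production. Near the interface, a regular pattern can contain antivortex waves if and only if $\ell>n/2+1$. They are forbidden in the case $\ell=3$, $n=4$ of Ref.~\cite{Com}. For the examples of Ref.~\cite{Zac}, the possible values are exactly $k_v=0,1,2$ for $\ell=5$, $n=4$, and $k_v=0,1,2,3$ for $\ell=5$, $n=3$. The maximal number of singularities grows as $\ell^2$, and the extremal polynomials for odd $n$ make all off-axis solutions of Eq.~(\ref{sys}) physical. Thus a smooth medium cannot generate arbitrary configurations at short range, although it can generate far more than the $k_0$ waves required by charge conservation.

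The rule concerns the core region at short distances and potentials that are smooth on the axis. It does not restrict later pair creation. When $2m=n$ the axis can also carry the charge $-m$. Such patterns, like all nonregular ones, obey Eq.~(\ref{Nmax}), but we have not classified them. The clusters in our construction are very small, and enlarging them is a separate design problem. Since the nonlinearity plays no role in the count, the rule applies equally to optical beams and to condensates described by Eq.~(\ref{nls}).

\end{document}
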